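\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\dvect}[1]{\dot{\vect{#1}}}
\newcommand{\ones}{\vect{1}_N}
\newcommand{\LL}{\vect{\mathsf{L}}}
\newcommand{\MM}{\vect{\mathsf{M}}}
\newcommand{\BB}{\vect{\mathsf{B}}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\uavg}{u^{\mathrm{avg}}}
\newcommand{\navg}{\nu^{\mathrm{avg}}}
\newcommand{\din}{\mathrm{d}^{\mathrm{in}}}
\newcommand{\dout}{\mathrm{d}^{\mathrm{out}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\boxend}{\hfill\ensuremath{\Box}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}{Problem}

\begin{document}

\title{Dynamic Average Consensus over Directed Networks\\ without Bounds on the Inputs}
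\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper solves the dynamic average consensus problem over directed networks with no assumption on the size or the speed of the inputs. We give a continuous-time algorithm with two states per agent whose tracking error on strongly connected, weight-balanced digraphs is at most $C\psi(t)$ at all times. Here $\psi$ is any decaying envelope chosen by the designer, and $C$ does not depend on how the inputs evolve. The agents know nothing about the size of the network, and the digraph may switch arbitrarily. A third state removes the need for weight balance. If each agent also measures the second derivative of its input, an extension makes the error exactly zero after a finite time, again with no bound on the inputs. We complement these results with impossibility theorems for algorithms that are bounded on bounded sets. They show that finite-time convergence cannot be obtained from first derivatives alone, that strong connectivity at all large times is necessary, and that our regularity requirement on the inputs cannot be relaxed to absolute continuity.
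\end{abstract}

\section{Introduction}

In the dynamic average consensus problem, every agent of a network measures a time-varying signal and has to follow the mean of all these signals while communicating only with its neighbors. Algorithms for this task are building blocks in distributed estimation, formation control and distributed optimization~\cite{tutorial}. Their accuracy usually deteriorates as the signals speed up, and their gains are tuned to a bound on that speed. We determine when such a bound can be dispensed with in networks whose links are directed and may change over time.

\subsubsection*{Literature review.}

The linear algorithms in~\cite{SOM,FYL} are exact for constant inputs, and the one in~\cite{BFL} is exact for inputs generated by a known model. Kia, Cort\'es and Mart\'inez~\cite{KCM} treat strongly connected, weight-balanced digraphs and piecewise continuously differentiable inputs. Their main result~\cite[Theorem~4.1]{KCM} bounds the tracking error by the sum of a decaying transient, a constant offset caused by initialization errors, and the term
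\begin{equation}\label{eq:KCM}
 \int_0^t \ee^{-\beta\hat\lambda_2(t-\tau)}\,\|\vect{\Pi}_N\dvect{u}(\tau)\|\,d\tau .
\end{equation}
Here $\beta$ is the coupling gain, $\hat\lambda_2$ measures the connectivity, and $\vect{\Pi}_N\dvect{u}$ is the disagreement among the derivatives of the inputs. If $\|\vect{\Pi}_N\dvect{u}\|\le\gamma$ and the initialization is correct, the steady-state error is at most $\gamma/(\beta\hat\lambda_2)$.

Much more is known for undirected graphs. Signum couplings track inputs with bounded derivatives exactly~\cite{CCR}, and adaptive versions do not need to know the bounds~\cite{GF}. High-order sliding modes cover inputs with a bound on a higher derivative~\cite{REDCHO,AHC}. State-dependent gains allow unconstrained inputs~\cite{GRR}, and prescribed-performance and funnel couplings keep the error inside a given envelope~\cite{SBK,LBTS}. These designs rely on the two endpoints of an edge applying opposite corrections, so that the sum of the states is preserved. A one-way link does not allow this.

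For digraphs, the closest result we know is the third algorithm of George and Freeman~\cite{GF}. It guarantees an arbitrarily small steady-state error bound that does not depend on the bounds on the signals, and it selects its parameters in a distributed way so as to meet the most stringent local request. The work~\cite{SCR} treats weight-unbalanced digraphs under conditions on the differences among the accelerations of the inputs. To our knowledge, no earlier algorithm for directed networks has zero steady-state error for all smooth inputs.

\subsubsection*{Statement of contributions.}

We first show that the term~\eqref{eq:KCM} and the initialization offset can both be removed. For a modification of the algorithm in~\cite{KCM}, in which an adaptive gain replaces the integral state, we prove that
\[
 \Big|x^i(t)-\frac1N\sum_{j=1}^N u^j(t)\Big|\le C\,\psi(t),\qquad t\ge0 ,
\]
for any prescribed envelope $\psi$ (Theorem~\ref{thm:bal}). The constant is explicit and involves the inputs only through the initial error. The result covers every input whose derivative is locally $p$-integrable for some $p>1$, and it holds under arbitrary switching. We then remove weight balance (Theorem~\ref{thm:gen}). Next, we use this input-independent bound to obtain zero error in finite time for all twice continuously differentiable inputs, when agents measure their own second derivative (Theorem~\ref{thm:exact}). Finally, Theorem~\ref{thm:limits} shows that the hypotheses on connectivity, regularity and measured derivatives cannot be dropped.

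The key step is a gain law under which the time integral of the gap between the largest gain requested anywhere and the smallest gain in use is bounded, whatever the requests are (Lemma~\ref{lem:gain}). The other ingredients are borrowed. The averaging layers are the proportional estimator of~\cite{FYL} and push-sum~\cite{KDG,NO}. Spreading the largest request is a form of max-consensus~\cite{Cortes} and is in the spirit of~\cite{GF}. Dividing the error by an envelope is standard in funnel control~\cite{LBTS}. The finite-time stage combines discontinuous coupling~\cite{CCR} with the nonnegative surplus variables of~\cite{CI}.

\subsubsection*{Organization.}

Section~\ref{sec:prelim} fixes the notation and the network model, and Section~\ref{sec:prob} states the problems. Section~\ref{sec:main} proves the input-independent error bounds. Section~\ref{sec:exact} treats finite-time convergence and saturated commands. Section~\ref{sec:limits} contains the impossibility results, and Section~\ref{sec:concl} concludes. A supporting lemma is proved in the appendix.

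\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}

There are $N\ge2$ agents. Superscripts label agents and boldface letters stack local variables, as in $\vect{x}=(x^1,\dots,x^N)$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the Euclidean, sum and maximum norms and for the matrix norms they induce. The all-ones vector is $\ones$, and $\vect{\Pi}_N=\vect{I}_N-\frac1N\ones\ones^\top$. The projection of $y\in\real$ onto $[-c,c]$ is $\operatorname{sat}_c(y)$.

Let $\UU$ be the set of locally absolutely continuous functions $u:[0,\infty)\to\real$ such that $|\dot u|^p$ is locally integrable for some $p>1$. This set is closed under sums and products. It contains all locally Lipschitz functions, and hence all continuous, piecewise continuously differentiable ones. There is no restriction on growth.

Differential equations are required to hold almost everywhere. We use two standard facts. First, the maximum or minimum of finitely many absolutely continuous functions is absolutely continuous, and at almost every time its derivative equals that of each function attaining it. Second, a linear system whose matrix is locally integrable and has nonnegative off-diagonal entries has nonnegative transition matrices. These are row (respectively column) stochastic if the rows (respectively columns) of the system matrix sum to zero.

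\subsection{Graph theory}

We keep the conventions of~\cite{KCM}. A weighted digraph is given by an adjacency matrix $\vect{\mathsf{A}}=(a_{ij})$ with nonnegative entries and zero diagonal, where $a_{ij}>0$ means that $i$ receives from $j$. Put $\NN^i=\{j: a_{ij}>0\}$, $\dout(i)=\sum_j a_{ij}$ and $\din(i)=\sum_j a_{ji}$. With the corresponding diagonal degree matrices, let
\[
 \LL=\vect{\mathsf{D}}^{\mathrm{out}}-\vect{\mathsf{A}},\qquad
 \MM=\vect{\mathsf{D}}^{\mathrm{in}}-\vect{\mathsf{A}},
\]
so that $\LL\ones=0$ and $\ones^\top\MM=0$. The digraph is \emph{weight-balanced} if $\LL=\MM$. In that case $\hat\lambda_2$ is the second smallest eigenvalue of $\frac12(\LL+\LL^\top)$.

A \emph{path} is a sequence of distinct agents $i_0,\dots,i_m$ with $i_{l+1}\in\NN^{i_l}$. The digraph is \emph{strongly connected} if there is a path from every agent to every other. Equivalently, every nonempty proper set of agents contains one that receives from outside the set.

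\subsection{Time-varying interactions}

A \emph{network} is a measurable map $t\mapsto\vect{\mathsf{A}}(t)$ whose nonzero entries lie in a fixed interval $[\underline a,\bar a]\subset(0,\infty)$. No dwell time is assumed. We let $d\le(N-1)\bar a$ be an upper bound on all in- and out-degrees. The network is \emph{admissible} if its digraph is strongly connected for almost every $t$. For an admissible network that is weight-balanced at all times, we put $\lambda=\operatorname{ess\,inf}_t\hat\lambda_2(t)$. This number is positive. Indeed, for $\vect{z}\perp\ones$, summing along a path from a largest to a smallest entry gives
\[
 \vect{z}^\top\LL\vect{z}=\frac12\sum_{i,j}a_{ij}(z^i-z^j)^2
 \ge\frac{\underline a}{2N}\big(\max_i z^i-\min_i z^i\big)^2
 \ge\frac{\underline a}{2N^2}\|\vect{z}\|^2 .
\]

\section{Problem statement}\label{sec:prob}

Agent $i$ has an agreement state $x^i\in\real$. As in~\cite{KCM}, it measures its input $u^i$ and the derivative $\dot u^i$, and it receives what the agents in $\NN^i(t)$ broadcast. We write $\uavg=\frac1N\sum_j u^j$. An \emph{envelope} is a continuously differentiable, nonincreasing function $\psi:[0,\infty)\to(0,\infty)$.

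\begin{prob}[Tracking of arbitrary inputs]\label{prob:main}
Given an envelope $\psi$, design a distributed algorithm such that, on every admissible network and for all inputs in $\UU$, one has $|x^i(t)-\uavg(t)|\le C\psi(t)$ for all $i$ and $t\ge0$. The constant $C$ may depend on the inputs only through the initial error. \boxend
\end{prob}

For $\psi\to0$, this contains~\cite[Problem~1]{KCM} with zero steady-state error. One may further ask that the error disappear altogether.

\begin{prob}[Finite-time tracking of arbitrary inputs]\label{prob:exact}
Design a distributed algorithm such that, on every admissible network and for all sufficiently smooth inputs, $x^i(t)=\uavg(t)$ for all $i$ after a finite time. \boxend
\end{prob}

In both problems the algorithm may not use $N$, $\underline a$, $\bar a$, or any bound on the inputs.

\section{Dynamic average consensus for arbitrary inputs}\label{sec:main}

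In this section we solve Problem~\ref{prob:main}. Fix an envelope $\psi$ and define
\begin{equation}\label{eq:req}
 \alpha=-\frac{\dot\psi}{\psi},\qquad
 g^i=\frac{d}{dt}\Big(\frac{u^i}{\psi}\Big)=\frac{\dot u^i+\alpha u^i}{\psi},\qquad r^i=|g^i| .
\end{equation}
For the envelope $\psi(t)=\epsilon\ee^{-\alpha t}$, the coefficient $\alpha$ is constant. We call $r^i$ the \emph{request} of agent $i$. It plays the role of the gain that is needed to keep up with $u^i$ at accuracy $\psi$.

\subsection{Gain adaptation}

Each agent stores and broadcasts a gain $\beta^i$. Given a design parameter $\kappa>0$, the gain starts at any $\beta^i(0)\ge0$ and obeys
\begin{equation}\label{eq:gain}
 \dot\beta^i=\kappa\,\phi(\beta^i)\,\delta^i,\qquad
 \delta^i=\max\Big\{r^i,\ \beta^i,\ \max_{j\in\NN^i}\beta^j\Big\}-\beta^i,
\end{equation}
where $\phi(b)=(\ee+b)\ln^2(\ee+b)$. The function $\phi$ grows just fast enough that $\int_0^\infty db/\phi(b)=1$. We set
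\[
 b_-=\min_i\beta^i,\qquad b_+=\max_i\max\{r^i,\beta^i\},\qquad \eta=N/\kappa .
\]
The gains may lag far behind the requests, and far behind each other, at any given instant. The next result shows that the accumulated lag is nevertheless bounded.

\begin{lem}[Bounded total gain deficit]\label{lem:gain}
Let the inputs belong to $\UU$. Then~\eqref{eq:gain} has a unique solution on $[0,\infty)$, and
\begin{equation}\label{eq:gainsup}
 \max_i\beta^i(t)\le\max\Big\{\max_i\beta^i(0),\ \operatorname*{ess\,sup}_{s\le t}\max_i r^i(s)\Big\}.
\end{equation}
If the network is admissible, then
\begin{equation}\label{eq:deficit}
 \int_0^\infty\big(b_+(t)-b_-(t)\big)\,dt\le\eta .
\end{equation}
\end{lem}

\begin{proof}
The right-hand side of~\eqref{eq:gain} is measurable in $t$ and locally Lipschitz in $\vect{\beta}$, with locally integrable bounds. Hence there is a unique maximal solution, and each $\beta^i$ is nondecreasing. Let $m=\max_i\beta^i$ and $r=\max_i r^i$. An agent attaining $m$ has no neighbor with a larger gain, so
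\[
 \dot m\le\kappa\,\phi(m)\max\{r-m,0\}.
\]
This gives~\eqref{eq:gainsup}. It also gives $\frac{d}{dt}\ln(\ee+m)\le\kappa\, r\ln^2(\ee+r)$. The last function is locally integrable, because $r^p$ is locally integrable for some $p>1$. Thus the solution is global.

Dividing~\eqref{eq:gain} by $\phi(\beta^i)$ and integrating, we obtain
\[
 \kappa\int_0^t\delta^i(s)\,ds=\int_{\beta^i(0)}^{\beta^i(t)}\frac{db}{\phi(b)}\le1 .
\]
Now fix a time at which the digraph is strongly connected. Take a path $i_0,\dots,i_n$, possibly with $n=0$, such that $\beta^{i_0}=b_-$ and $\max\{r^{i_n},\beta^{i_n}\}=b_+$. By the definition of $\delta^i$, we have $\beta^{i_{l+1}}-\beta^{i_l}\le\delta^{i_l}$ for $l<n$ and $b_+-\beta^{i_n}\le\delta^{i_n}$. Adding these inequalities yields $b_+-b_-\le\sum_i\delta^i$, and~\eqref{eq:deficit} follows.
\end{proof}

\subsection{Weight-balanced interaction topologies}

For weight-balanced networks, each agent runs~\eqref{eq:gain} together with
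\begin{equation}\label{eq:bal}
 \dot x^i=\dot u^i-\alpha(x^i-u^i)-\beta^i\sum_{j=1}^N a_{ij}(x^i-x^j).
\end{equation}
It stores and broadcasts two scalars, $x^i$ and $\beta^i$. The right-hand side is locally Lipschitz in the states. In what follows, $\BB$ is the diagonal matrix with entries $\beta^1,\dots,\beta^N$.

\begin{thm}[Input-independent bound on the tracking error of~\eqref{eq:bal}]\label{thm:bal}
Let the network be admissible and weight-balanced, and let $u^1,\dots,u^N\in\UU$. For every envelope $\psi$, every $\kappa>0$ and every $\vect{x}(0)\in\real^N$, the algorithm~\eqref{eq:gain},~\eqref{eq:bal} has a unique solution on $[0,\infty)$. For all $t\ge0$,
\begin{equation}\label{eq:balbound}
 \|\vect{x}(t)-\uavg(t)\ones\|_\infty\le\psi(t)\left[\frac{\|\vect{x}(0)-\uavg(0)\ones\|_\infty}{\psi(0)}
 +(1+2d\eta)\Big(\frac{\sqrt N}{\lambda}+2\eta\Big)\right].
\end{equation}
\end{thm}

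\begin{proof}
The gains are given by Lemma~\ref{lem:gain}, and~\eqref{eq:bal} is then linear with locally integrable coefficients. This settles existence and uniqueness. The scaled error $\vect{y}=(\vect{x}-\uavg\ones)/\psi$ satisfies
\[
 \dvect{y}=-\BB\LL\vect{y}+\vect{\Pi}_N\vect{g},\qquad \|\vect{g}\|_\infty\le b_+ .
\]
The matrix $\BB\LL$ is not weight-balanced, so we compare with the system in which all agents use the smallest gain. Write $\vect{y}=\vect{p}+\vect{q}$, where
\begin{align*}
 \dvect{p}&=-b_-\LL\vect{p}+\vect{\Pi}_N\vect{g}, & \vect{p}(0)&=\vect{0},\\
 \dvect{q}&=-\BB\LL\vect{q}-(\BB-b_-\vect{I}_N)\LL\vect{p}, & \vect{q}(0)&=\vect{y}(0).
\end{align*}

Let $\vect{\Phi}(t,s)$ be the transition matrix of $-b_-\LL$. It is row stochastic, so $\|\vect{\Phi}(t,s)\vect{\Pi}_N\|_\infty\le2$. By weight balance it leaves $\ones^\perp$ invariant. On that subspace $\vect{z}^\top\LL\vect{z}\ge\lambda\|\vect{z}\|^2$, and therefore
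\[
 \|\vect{\Phi}(t,s)\vect{\Pi}_N\|\le\exp\Big(-\lambda\int_s^t b_-\Big).
\]
Split $\vect{g}=\vect{g}_1+\vect{g}_2$ with $\vect{g}_1=(b_-/b_+)\vect{g}$, taking $\vect{g}_1=\vect{0}$ when $b_+=0$. Then $\|\vect{g}_1\|\le\sqrt N\,b_-$ and $\|\vect{g}_2\|_\infty\le b_+-b_-$. Variation of constants and~\eqref{eq:deficit} give
\[
 \|\vect{p}(t)\|_\infty\le\sqrt N\int_0^t\exp\Big(-\lambda\int_s^t b_-\Big)b_-(s)\,ds+2\int_0^t(b_+-b_-)\,ds
 \le\frac{\sqrt N}{\lambda}+2\eta .
\]

The transition matrix of $-\BB\LL$ is also row stochastic, and $\|(\BB-b_-\vect{I}_N)\LL\|_\infty\le2d\,(b_+-b_-)$. A second use of~\eqref{eq:deficit} gives
\[
 \|\vect{q}(t)\|_\infty\le\|\vect{y}(0)\|_\infty+2d\eta\,\sup_{s\le t}\|\vect{p}(s)\|_\infty .
\]
Adding the two estimates proves~\eqref{eq:balbound}.
\end{proof}

\begin{rem}[Comparison with the linear algorithm]
Take a fixed digraph and $\psi(t)=\epsilon\ee^{-\alpha t}$ with $\alpha>0$. Under the hypotheses of~\cite[Theorem~4.1]{KCM}, Theorem~\ref{thm:bal} shows that the error is $O(\ee^{-\alpha t})$ from any initial agreement state. Neither~\eqref{eq:KCM} nor an offset appears. Only $\alpha$ and $\kappa$ need to be common to the agents. The bound on the error uses $r^i$ only through $r^i\ge|g^i|$, so each agent may choose its own $\epsilon$ and its own origin of time, and~\eqref{eq:balbound} holds with the largest of the resulting envelopes. Raising the gain in~\cite{KCM} along a preassigned schedule cannot have the same effect, by Theorem~\ref{thm:limits}(b) below. \boxend
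\end{rem}

\begin{rem}[Size of the gains and of the commands]
Let $\psi(t)=\epsilon\ee^{-\alpha t}$ with $\alpha\ge0$, let $\vect{\beta}(0)=\vect{0}$, and suppose that $|\dot u^j+\alpha u^j|\le\mu$ for all $j$. By~\eqref{eq:gainsup}, $\beta^i(t)\le\mu/\psi(t)$. The coupling term in~\eqref{eq:bal} is then at most $2dE\mu$ in absolute value, where $E$ is the bracket in~\eqref{eq:balbound}. Hence bounded inputs with bounded derivatives produce bounded commands $\dot x^i$.

For $\alpha=0$ the gains never exceed $\mu/\epsilon$, and the second term of the bound~\eqref{eq:balbound} tends to $\epsilon\sqrt N/\lambda$ as $\kappa\to\infty$. This is the value of $\gamma/(\beta\hat\lambda_2)$ for $\gamma=\sqrt N\mu$ and the gain $\beta=\mu/\epsilon$, whose choice requires knowing $\mu$ in advance. \boxend
\end{rem}

\subsection{General interaction topologies}

We now drop weight balance and assume instead that agent $i$ knows $\din(i)$, the total weight with which it is currently heard. Each agent runs~\eqref{eq:gain} together with
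\begin{subequations}\label{eq:gen}
\begin{align}
 \dot w^i&=-\din(i)\,\beta^iw^i+\sum_{j=1}^N a_{ij}\beta^jw^j,\qquad w^i(0)=1,\\
 w^i\dot x^i&=\dot u^i+\alpha u^i-\alpha w^ix^i-\sum_{j=1}^N a_{ij}\beta^jw^j(x^i-x^j).
\end{align}
\end{subequations}
The gain on a link is now that of the sender. As a result, $\dvect{w}=-\MM\BB\vect{w}$ preserves $\sum_i w^i$ however unequal the gains are. Define
\[
 \rho=\min\{1,\underline a/N^2\},\qquad \sigma=\rho^{N-1}\ee^{-d(1+\eta)} .
\]
The following lemma, proved in Appendix~\ref{app}, shows that the network mixes at a uniform rate when time is measured by $\int b_+$.

\begin{lem}[Mixing under the adaptive gains]\label{lem:mix}
Let the network be admissible and the inputs belong to $\UU$. The transition matrix $\vect{\Psi}(t,s)$ of $-\MM\BB$ is column stochastic, and its diagonal entries are at least $\exp(-d\int_s^t b_+)$. If $\int_s^t b_+=1+\eta$, then all its entries are at least $\sigma$.
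\end{lem}

\begin{thm}[Input-independent bound on the tracking error of~\eqref{eq:gen}]\label{thm:gen}
Let the network be admissible and let $u^1,\dots,u^N\in\UU$. For every envelope $\psi$, every $\kappa>0$ and every $\vect{x}(0)\in\real^N$, the algorithm~\eqref{eq:gain},~\eqref{eq:gen} has a unique solution on $[0,\infty)$. For all $t\ge0$ it satisfies $w^i(t)\ge\sigma$ and
\begin{equation}\label{eq:genbound}
 \|\vect{x}(t)-\uavg(t)\ones\|_\infty\le\psi(t)\left[\frac{\|\vect{x}(0)-\uavg(0)\ones\|_1}{\sigma\,\psi(0)}+\frac{2(1+\eta)}{\sigma^2}\right].
\end{equation}
\end{thm}

\begin{proof}
We have $\vect{w}(t)=\vect{\Psi}(t,0)\ones$, so $\vect{w}$ is nonnegative and sums to $N$. If $\int_0^t b_+\le1+\eta$, the bound on the diagonal in Lemma~\ref{lem:mix} gives $w^i(t)\ge\sigma$. Otherwise, choose $s$ with $\int_s^t b_+=1+\eta$. Then $w^i(t)\ge\sigma\sum_jw^j(s)\ge\sigma$. The equation for $\vect{x}$ is therefore linear with locally integrable coefficients, and it has a unique global solution.

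Let $m^i=w^ix^i/\psi$. Differentiating and using~\eqref{eq:gen} gives $\dvect{m}=-\MM\BB\vect{m}+\vect{g}$. The derivative of $\uavg/\psi$ is $g^{\mathrm{avg}}=\frac1N\sum_jg^j$. Hence the vector $\vect{z}=\vect{m}-(\uavg/\psi)\vect{w}$, whose entries are $z^i=w^i(x^i-\uavg)/\psi$, satisfies
\[
 \dvect{z}=-\MM\BB\vect{z}+\vect{h},\qquad \vect{h}=\vect{g}-g^{\mathrm{avg}}\vect{w}.
\]
The entries of $\vect{h}$ sum to zero, and $\|\vect{h}\|_1\le2\|\vect{g}\|_1\le2Nb_+$.

If a column stochastic matrix $\vect{P}$ has all entries at least $\sigma$, then $\vect{P}-\sigma\ones\ones^\top$ is nonnegative with column sums $1-N\sigma$. Thus $\vect{P}$ contracts the norm $\|\cdot\|_1$ of zero-sum vectors by this factor. Writing $\theta(s)=\int_s^t b_+$, Lemma~\ref{lem:mix} gives
\[
 \|\vect{\Psi}(t,s)\vect{h}(s)\|_1\le2Nb_+(s)\,(1-N\sigma)^{\lfloor\theta(s)/(1+\eta)\rfloor}.
\]
Integrating over $s\in[0,t]$, with $\theta$ as the new variable, we obtain
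\[
 \|\vect{z}(t)\|_1\le\|\vect{z}(0)\|_1+2N(1+\eta)\sum_{n\ge0}(1-N\sigma)^n=\|\vect{z}(0)\|_1+\frac{2(1+\eta)}{\sigma}.
\]
Since $|x^i-\uavg|\le\psi\,|z^i|/\sigma$, this proves~\eqref{eq:genbound}.
\end{proof}

\begin{rem}[Knowledge of the in-degree]
Identical agents need some information of this kind, as is known from the static problem~\cite{HT}. Take a directed cycle of two agents with input $0$ and a directed cycle of $n$ agents with input $1$. Let each agent also receive from one agent of the other cycle, and give all links weight one. This digraph is strongly connected. Identical deterministic agents that know only what they receive follow the same trajectories for $n=2$ and $n=3$, although the averages differ. \boxend
\end{rem}

\section{Dynamic average consensus with finite-time convergence and limited control authority}\label{sec:exact}

We turn to Problem~\ref{prob:exact}. A discontinuous coupling can only be exact if its gain dominates the derivatives of all the inputs at every instant. Theorem~\ref{thm:gen} can supply such a gain, because its error bound does not depend on the signals being averaged. This requires each agent to measure $\ddot u^i$, and Theorem~\ref{thm:limits}(c) shows that $u^i$ and $\dot u^i$ alone would not be enough.

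The algorithm has two stages. In the first, the agents run~\eqref{eq:gain},~\eqref{eq:gen} with $\psi\equiv1$ on the auxiliary inputs
\[
 \nu^i(t)=t+\dot u^i(t)^2 .
\]
We call the agreement state of this stage $\zeta^i$, start it at $\zeta^i(0)=0$, and put $K^i=1+|\zeta^i|$. Let $H(y)=1$ for $y>0$ and $H(y)=0$ otherwise. The second stage is
\begin{subequations}\label{eq:exact}
\begin{align}
 \dot x^i&=\dot u^i-p^i+q^i, & x^i(0)&=u^i(0),\\
 \dot s^i&=p^i-\big(1+\din(i)\big)q^i+\sum_{j=1}^Na_{ij}q^j, & s^i(0)&=0,\\
 p^i&=K^iH\big((\LL\vect{x})^i\big),\qquad q^i=(K^i)^2H(s^i).
\end{align}
\end{subequations}
An agent that is above its neighbors moves down and records the displacement in its surplus $s^i$. The surplus then spreads through the network and pushes the agents up.

Solutions of~\eqref{eq:exact} are understood in the sense of Filippov~\cite{Filippov}. They exist on $[0,\infty)$, since the right-hand side is measurable and bounded by a locally integrable function of $t$ alone. At almost every time a solution satisfies~\eqref{eq:exact} with each occurrence of $H(0)$ in the definitions of $p^i$ and $q^i$ replaced by some number in $[0,1]$. This is the only property we use.

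\begin{thm}[The algorithm~\eqref{eq:exact} solves Problem~\ref{prob:exact}]\label{thm:exact}
Let the network be admissible, and let the inputs be continuously differentiable with $\dot u^1,\dots,\dot u^N\in\UU$. There is a time $T$, depending only on $N$, $\underline a$, $\bar a$, $\kappa$, $\vect{u}(0)$ and $\dvect{u}(0)$, such that every solution of~\eqref{eq:exact} satisfies
\[
 x^i(t)=\uavg(t)\qquad\text{for all $i$ and all $t\ge T$.}
\]
\end{thm}

\begin{proof}
The auxiliary inputs belong to $\UU$, and their average is $\navg=t+\|\dvect{u}\|^2/N$. By Theorem~\ref{thm:gen},
\begin{equation}\label{eq:K}
 |K^i-\navg|\le C_0:=1+\frac{\|\dvect{u}(0)\|^2}{\sigma}+\frac{2(1+\eta)}{\sigma^2}
\end{equation}
at all times. Let $K_-\ge1$ and $K_+$ be the smallest and the largest of the $K^i$.

When $s^i<0$ we have $q^i=0$ and so $\dot s^i\ge0$. Hence $\vect{s}$ stays nonnegative. Summing~\eqref{eq:exact} over $i$ shows that $\sum_i(x^i+s^i)=\sum_iu^i$ at all times. Therefore
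\[
 V:=\uavg-\min_lx^l=\frac1N\sum_{i=1}^N\Big(x^i-\min_lx^l+s^i\Big)
\]
is nonnegative, and $V=0$ implies $\vect{x}=\uavg\ones$.

Consider a time at which $V>0$. After discarding a null set of times, we may assume that the digraph is strongly connected, that the equations hold, that $\frac{d}{dt}\min_lx^l=\dot x^i$ for every minimizer $i$, and that $\dot s^l=0$ whenever $s^l=0$. There are two cases.

Suppose first that the $x^l$ are not all equal. Some minimizer $i$ receives from an agent that is not a minimizer, so $(\LL\vect{x})^i<0$ and $p^i=0$. Likewise some maximizer $j$ has $p^j=K^j$. For every agent $l$, either $s^l>0$ and $q^l=(K^l)^2\ge K_-$, or $s^l=0$ and
\[
 (1+d)\,q^l\ge p^l+\sum_ka_{lk}q^k .
\]
It follows that $q^j\ge K_-/(1+d)$, and that $q^l\ge\min\{K_-,\,\underline a\,q^k/(1+d)\}$ whenever $k\in\NN^l$. Since $\underline a\le d$, following a path from $i$ to $j$ gives $q^i\ge c_1K_-$ with $c_1=\underline a^{N-1}/(1+d)^N$. Thus
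\[
 \dot V=\dot u^{\mathrm{avg}}-\dot u^i-q^i\le2\|\dvect{u}\|_\infty-c_1K_- .
\]

Suppose next that the $x^l$ are all equal. Then $s^l>0$ for some $l$, so $q^l\ge K_-^2$. All agents are minimizers, and hence
\[
 \dot V=\dot u^{\mathrm{avg}}-\frac1N\sum_i\dot x^i=\frac1N\sum_i(p^i-q^i)\le K_+-\frac{K_-^2}{N}.
\]

By~\eqref{eq:K} and $\|\dvect{u}\|_\infty^2\le N\navg$, in both cases $\dot V\le\omega(\navg)$, where
\[
 \omega(\nu)=\max\Big\{2\sqrt{N\nu}-c_1(\nu-C_0),\ \ \nu+C_0-\tfrac1N\max\{\nu-C_0,0\}^2\Big\}.
\]
This function is continuous on $[0,\infty)$ and tends to $-\infty$. Choose an upper bound $\omega^*\ge0$ for it, and $t^*\ge0$ such that $\omega\le-1$ on $[t^*,\infty)$. Then $V(t^*)\le V(0)+\omega^*t^*$. Because $\navg(t)\ge t$, we have $\dot V\le-1$ at almost every $t\ge t^*$ with $V>0$. So $V$ vanishes for all $t\ge T:=t^*+V(0)+\omega^*t^*$.
\end{proof}

\begin{rem}[A settling time common to all inputs]
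Let $\chi$ be smooth, zero near $t=0$ and equal to one on $[1,\infty)$. If each agent feeds $\chi u^i$ to the algorithm in place of $u^i$, the initial data vanish. The agents then track $\uavg$ exactly from a time that depends only on $N$, $\underline a$, $\bar a$ and $\kappa$. \boxend
\end{rem}

When the agents are physical systems with bounded commands, we follow~\cite{KCM} and separate the computation from the motion. Agent $i$ treats $x^i$ as an internal variable and moves its physical state $\hat x^i$ according to
\begin{equation}\label{eq:sat}
 \dot{\hat x}^i=\operatorname{sat}_{\bar c^i}\big((x^i-\hat x^i)/\psi\big).
\end{equation}

\begin{cor}[Tracking under limited control authority]
Let $\vect{x}$ be as in Theorem~\ref{thm:bal} or Theorem~\ref{thm:gen}, with $\psi(t)\to0$. If $\mu:=\operatorname{ess\,sup}|\dot u^{\mathrm{avg}}|<\bar c^i$, then every solution of~\eqref{eq:sat} satisfies $\hat x^i(t)-\uavg(t)\to0$.
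\end{cor}

\begin{proof}
We have $|x^i-\uavg|\le E\psi$ for some constant $E$. Given $\varepsilon>0$, eventually $(E+\bar c^i)\psi\le\varepsilon$. From then on, whenever $|\hat x^i-\uavg|\ge\varepsilon$, the command is saturated and points towards $\uavg$. Hence $|\hat x^i-\uavg|$ decreases at rate at least $\bar c^i-\mu$ until it is at most $\varepsilon$, and it remains so.
\end{proof}

The threshold is the best possible, since a ramp with slope greater than $\bar c^i$ cannot be followed. In contrast with~\cite[Lemma~5.2]{KCM}, the individual inputs are unrestricted and the steady-state error is zero.

\section{Limits of dynamic average consensus}\label{sec:limits}

We now show that the hypotheses used above are needed. In this section an \emph{algorithm} assigns to agent $i$ a finite-dimensional state $\xi^i$, whose first coordinate is $x^i$ or $x^i-u^i$, and a law
\begin{equation}\label{eq:class}
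 \dot\xi^i=F^i\Big(t,\ \big(\xi^k,u^k,\dot u^k\big)_{k\in\{i\}\cup\NN^i(t)}\Big)
\end{equation}
with $F^i$ bounded on bounded sets. The initial state may depend on $\vect{u}(0)$ and $\dvect{u}(0)$. The laws may be discontinuous and tailored to the network. Solutions may be taken in the sense of Carath\'eodory or of Filippov, as the speed bounds used below hold for both. An algorithm \emph{tracks} a class of inputs if, for each input in the class, every solution extends to $[0,\infty)$ and satisfies $x^i(t)-\uavg(t)\to0$ for all $i$.

The algorithm of Theorem~\ref{thm:bal} has the form~\eqref{eq:class}. So does that of Theorem~\ref{thm:gen} once $1/w^i$ is replaced by $1/\max\{w^i,\sigma\}$, which leaves its trajectories unchanged. Funnel couplings, which are infinite on the boundary of the funnel, are not of this form.

A network is \emph{piecewise constant} if it is right-continuous and changes only finitely many times on each bounded interval, as in~\cite{KCM}.

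\begin{thm}[Necessity of the hypotheses]\label{thm:limits}
\leavevmode
\begin{itemize}
\item[(a)] If a piecewise constant network fails to be strongly connected at arbitrarily large times, then no algorithm tracks all bounded smooth inputs.
\end{itemize}
On any fixed digraph that is not complete, the following hold.
\begin{itemize}
\item[(b)] No algorithm that ignores $\dvect{u}$, and no algorithm in which agents receive only agreement states, tracks all bounded smooth inputs.
\item[(c)] No algorithm tracks all bounded smooth inputs with an error that is zero after a finite time, even if that time may depend on the input.
\item[(d)] No algorithm tracks all bounded, locally absolutely continuous inputs.
\item[(e)] No algorithm whose laws are globally Lipschitz in $(\xi,\vect{u},\dvect{u})$, uniformly in $t$, tracks all inputs with $\|\vect{u}\|_\infty,\|\dvect{u}\|_\infty\le1$.
\end{itemize}
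\end{thm}

\begin{proof}
Suppose that such an algorithm exists. We fix agents $i\ne j$, with $a_{ij}=0$ in parts (b)--(e), and set all inputs other than $u^j$ to zero. We build $u^j$ and a solution together by an infinite sequence of moves. The input starts at zero, and each move is preceded by a pause of length at least one during which $u^j$ is constant. By assumption, the solution can be continued through every move and pause. It suffices to show that each move produces an error that is bounded away from zero or, in part (c), nonzero.

Let $t_0$ be the starting time of a move, and use maximum norms throughout. Note that if $\uavg$ changes by $\Delta$ over an interval while $x^i$ changes by at most $\Delta'$, then the error of agent $i$ is at least $(\Delta-\Delta')/2$ at one of the endpoints.

(a) There are finitely many sets of agents. Hence some nonempty proper set $S$ receives nothing from outside on nondegenerate intervals $[t_0,t_0+h_0]$ with $t_0$ arbitrarily large. Take $i\in S$ and $j\notin S$, and start each move at such a time. While the states in $S$ stay within distance one of their values at $t_0$, their speeds on this interval are bounded by some $R>0$ that does not depend on $u^j$. Move $u^j$ smoothly and monotonically from $0$ to $1$, or back, in a time $h\le\min\{h_0,1/(2NR)\}$. Then $x^i$ changes by at most $1/(2N)$ and $\uavg$ changes by $1/N$, so the error reaches $1/(4N)$.

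(b) Use the same move, with $h_0=1$. If $\dvect{u}$ is ignored, a speed bound $R$ independent of $h$ holds for all the states, because $|u^j|\le1$. If only agreement states are received, such a bound holds for $\xi^i$ as long as $|x^k|\le2$ for all $k$. If that condition fails during the move, the error is at least one.

(c) Let $R>0$ bound $F^i$ for $t\le t_0+1$ and all states within distance one of $\xi(t_0)$. All the inputs that $F^i$ sees are zero, so $R$ does not depend on $u^j$. Take a smooth $\chi:\real\to[0,1]$ supported in $(0,1)$ with $\chi(1/2)=1$, and let
\[
 u^j(t)=NRh\,\chi\big((t-t_0)/h\big),\qquad t\in[t_0,t_0+h].
\]
The derivative of $u^j$ is bounded independently of $h$. For small $h$, therefore, $|u^j|\le1$ and the whole state stays within distance one of $\xi(t_0)$. On $[t_0,t_0+h/2]$ the average changes by $Rh$, whereas $x^i$ changes by at most $Rh/2$.

(d) We describe a move that raises $u^j$ from $0$ to $1$. The move back is symmetric. In stage $k=1,2,\dots$, let $u^j$ rise with slope $2^k$. The move ends as soon as $u^j=1$. Before that, pass to the next stage at the first time when the displacement of $x^i$ during the current stage equals
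\[
 \frac{1}{2N}\,(\text{rise of $u^j$ during the stage})+\frac{2^{-k}}{4N}.
\]
Stage $k$ has positive length at most $2^{-k}$.

If there were infinitely many stages, they would accumulate at a finite time $t^*$. Held constant after $t^*$, the input $u^j$ would be locally absolutely continuous, so the solution would extend past $t^*$ and be bounded on $[0,t^*]$. Since $F^i$ sees only zero inputs, $x^i$ would be Lipschitz on that interval. But its mean speed in stage $k$ is at least $2^k/(2N)$, a contradiction. So the move ends after finitely many stages. It changes $\uavg$ by $1/N$ and $x^i$ by at most $1/(2N)+1/(4N)$, and the error reaches $1/(8N)$.

(e) Let $\Lambda$ be a Lipschitz constant in each of the three arguments. On $[t_0,t_0+h]$ with $h\le1$, compare the continuations $u^j=0$ and $u^j=t-t_0$. By Gr\"onwall's inequality the two states differ by at most $2(\ee^{\Lambda h}-1)$. As $F^i$ does not see $u^j$, the two values of $x^i(t_0+h)$ differ by at most $2\Lambda h(\ee^{\Lambda h}-1)$. This is at most $h/(2N)$ for a small $h$ that does not depend on $t_0$. The two averages differ by $h/N$, so one continuation has error at least $h/(4N)$. Choose it, and then return $u^j$ to zero with slope $-1$ if necessary.
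\end{proof}

Part (b) shows that measuring $\dot u^i$ and broadcasting a second variable are both needed in Theorem~\ref{thm:bal}. Part (c) shows that the second derivative cannot be omitted from Theorem~\ref{thm:exact}. Part (d) shows that $p>1$ cannot be replaced by $p=1$ in the definition of $\UU$. Part (e) shows that a Lipschitz law needs unbounded gain to achieve zero steady-state error. Part (a) yields the following characterization.

\begin{cor}[Networks on which all inputs can be tracked]
On a piecewise constant network, some algorithm of the form~\eqref{eq:class} tracks all inputs in $\UU$ if and only if the digraph is strongly connected at all sufficiently large times.
\end{cor}

\begin{proof}
Necessity is Theorem~\ref{thm:limits}(a). If the digraph is strongly connected from time $t_0$ on, keep the states frozen until $t_0$ and then apply Theorem~\ref{thm:gen} with $\psi\to0$.
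\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that, in continuous time, the speed of the inputs does not limit the accuracy of dynamic average consensus over strongly connected directed networks. Within the class of laws that are bounded on bounded sets, the achievable accuracy is decided by what each agent measures. On a digraph that is not complete, the inputs alone are not enough to track all smooth signals. With first derivatives the error can be made to decay at any prescribed rate, uniformly over the inputs, but it cannot be made to vanish in finite time. With second derivatives it can.

These guarantees assume instantaneous, noise-free communication, as does~\cite[Theorem~4.1]{KCM}, and the gains grow without bound when the envelope tends to zero. We have not treated noise, delays or sampling. We have also not optimized the constants, which for unbalanced networks are at least exponential in $N$.

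\appendix
\section{Proof of Lemma~\ref{lem:mix}}\label{app}

The matrix $-\MM\BB$ has nonnegative off-diagonal entries and zero column sums, so $\vect{\Psi}$ is column stochastic. Fix $j$, and let $\vect{v}(\tau)$ be the $j$th column of $\exp(d\int_s^\tau b_+)\vect{\Psi}(\tau,s)$. Then $\vect{v}\ge0$, $v^j(s)=1$, and
\[
 \dot v^i=\big(d\,b_+-\din(i)\beta^i\big)v^i+\sum_ka_{ik}\beta^kv^k\ge b_-\sum_ka_{ik}v^k\ge0 .
\]
In particular $v^j\ge1$, which is the bound on the diagonal entries.

Now suppose that $\int_s^tb_+=1+\eta$. By~\eqref{eq:deficit}, $\int_s^tb_-\ge1$. We can therefore split $[s,t]$ into $N-1$ consecutive intervals on each of which the integral of $b_-$ is at least $1/N$. We claim that, after $l$ of these intervals, there is a set $S$ of $l+1$ agents with $v^k\ge\rho^l$ for all $k\in S$.

For $l=0$ take $S=\{j\}$. Assume the claim for some $l<N-1$. The entries of $\vect{v}$ are nondecreasing, so the bound on $S$ persists. At almost every time in the next interval, some agent outside $S$ receives from an agent in $S$. Hence
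\[
 \frac{d}{d\tau}\sum_{i\notin S}v^i\ge\underline a\,\rho^l\,b_- .
\]
At the end of the interval, some $i\notin S$ has $v^i\ge\underline a\rho^l/N^2\ge\rho^{l+1}$, and we add it to $S$. This proves the claim. For $l=N-1$, every entry of $\vect{v}(t)$ is at least $\rho^{N-1}$, so every entry of $\vect{\Psi}(t,s)$ is at least $\rho^{N-1}\ee^{-d(1+\eta)}=\sigma$. \boxend

\end{document}
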